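\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\Q{{\bf Q}}
\def\Sg{{\Sigma}}
\def\th{{\theta}}
\def\B{{\cal B}}
\def\hb{\vrule height0.18cm width0.14cm $\,$}

\title{A short proof of the multiplicity of non-hyperbolic closed characteristics
on index perfect star-shaped hypersurfaces in $\R^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it Duan, Liu, Long and Wang showed that an index perfect non-degenerate compact star-shaped hypersurface in
$\R^{2n}$ carries $n$ closed characteristics whose Maslov-type indices have the parity of $n$, at least $2[n/2]$
of them being non-hyperbolic. We give a short proof of this theorem from the Morse relation, the index iteration
formula and Dirichlet's approximation theorem. We compare an initial interval of degrees with the intervals on
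the two sides of a single index jump, and find $[n/2]$ closed characteristics on each side. Neither the mean
index identity nor a second, complementary jump is needed.}
\end{abstract}

\section{Introduction and main results}

Throughout, $\Sg\subset\R^{2n}$ is a compact $C^3$ hypersurface which is strictly star-shaped about the origin.
For $x\in\Sg$, let $N_\Sg(x)$ be the outward normal with $N_\Sg(x)\cdot x=1$, and let $J$ be the standard
symplectic matrix. A {\it closed characteristic} is a pair $(\tau,y)$, with $\tau>0$ and $y:\R\to\Sg$, such that
\begin{equation}
\dot y=JN_\Sg(y),\qquad y(\tau)=y(0). \label{1.1}
\end{equation}
It is {\it prime} when $\tau$ is its least period, and its $m$-th iterate is $y^m=(m\tau,y)$. Closed
characteristics with different images are {\it geometrically distinct}. The hypersurface is {\it non-degenerate}
if, for every closed characteristic, prime or not, the Floquet multiplier $1$ has algebraic multiplicity exactly
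two. A closed characteristic is {\it hyperbolic} if this double multiplier $1$ is its only one on the unit
circle. We write $i(y,m)$ for the Maslov-type index of $y^m$ (cf. \cite{Lon}) and
$\hat i(y)=\lim_{m\to\infty}i(y,m)/m$ for the mean index. An iterate $y^m$ of a prime $y$ is {\it good} if
$i(y,m)\equiv i(y,1)\pmod 2$.

In \cite{Rab} of 1978, P. Rabinowitz found one closed characteristic on every such $\Sg$, and it is expected that
there are always at least $n$. In \cite{LoZ} of 2002, Y. Long and C. Zhu introduced the common index jump theorem
and obtained this bound for non-degenerate strictly convex hypersurfaces. In the same year X. Hu and Y. Long
\cite{HuL} found two closed characteristics on every non-degenerate star-shaped hypersurface with $n\ge2$. For
non-degenerate $\Sg$, the bound $n$ was extended to the dynamically convex case by J. Gutt and J. Kang \cite{GuK}
and by M. Abreu and L. Macarini \cite{AbM1}. In \cite{DLLW1} of 2015, H. Duan, H. Liu, Y. Long and W. Wang
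proved it, with information on parity and stability, under the following condition. Our purpose is to give a
short proof of their theorem.

\medskip

{\bf Definition 1.1.} (cf. \cite{DLLW1}) {\it The hypersurface $\Sg$ is {\rm index perfect} if it has finitely
many geometrically distinct prime closed characteristics, and each such $y$ satisfies $\hat i(y)>0$ and, for all
$m\in\N$,
$$ i(y,m)\ne-1\quad\mbox{if $n$ is even},\qquad i(y,m)\notin\{-2,-1,0\}\quad\mbox{if $n$ is odd}. $$}

{\bf Theorem 1.2.} (cf. Theorem 1.2 of \cite{DLLW1}) {\it Suppose that $\Sg$ is non-degenerate and index perfect.
Then $\Sg$ carries $n$ geometrically distinct prime closed characteristics $y$ such that $i(y,m)\equiv n\pmod 2$
for every $m\in\N$. All of them are non-hyperbolic if $n$ is even, and at least $n-1$ of them are non-hyperbolic
if $n$ is odd.}

\medskip

{\bf Remark 1.3.} (i) The proof in \cite{DLLW1} computes the alternating sum of all Morse type numbers up to a
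common index jump, using the enhanced common index jump theorem of \cite{DLW} and the mean index identity of
\cite{Vit} and \cite{LLW}. This gives $[n/2]$ closed characteristics. A second jump, complementary to the first,
gives $[n/2]$ more. The same scheme is followed by V. Ginzburg, B. G\"urel and L. Macarini in \cite{GGM}, and by
Duan, Liu, Long and Wang in \cite{DLLW2}. The recent extensions by Abreu and Macarini \cite{AbM2} and by D. Xie
\cite{Xie} also combine index recurrence with the mean index identity.

(ii) We borrow two ideas. Lemma 3.2 is a weak form of the common index jump theorem of \cite{LoZ} and \cite{DLW},
written with negative iterates as in the index recurrence theorem of \cite{GiG} and \cite{GGM}. We prove it in
full. The device of choosing a degree that minimizes the Morse remainder, before choosing the jump, appears in
Lemma 4.1 of Z. Fan and Z. Zhao \cite{FaZ}, which is the work closest to ours. They compare windows centred at
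$0$ and at one jump, and bound the remainder by a signed count of prime orbits. A density argument then gives $n$
closed characteristics when all mean indices are at least one. For results under index exclusions they refer to
\cite{DLLW2}, or return to complementary jumps and the mean index identity.

(iii) The new step is to compare a one-sided initial interval $I_0$ separately with its translate $d+I_0$ and its
reflection $d-I_0$, where $d$ is the centre of the jump. In the alternating Morse sum over $I_0$, index
perfectness removes the left boundary term, and minimality controls the right one. Since $I_0$ misses $[n/2]$
Betti numbers, each of $d\pm I_0$ must contain $[n/2]$ additional iterates. So one jump yields both halves of the
count, for either parity of $n$. We need no mean index identity and no signed count of prime orbits. Nor do we
need any formula or estimate for the central iterates of non-hyperbolic orbits.

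(iv) The proof uses only that the mean indices are non-zero and that the excluded indices are avoided by good
iterates. It therefore also gives the stronger version of Theorem 1.2 obtained in \cite{DLLW2}.

\medskip

We write $\N=\{1,2,\ldots\}$. For real $x$, the symbols $[x]$ and $\{x\}$ denote its integer and fractional
parts. An interval $[s,t]$ is always an interval of integers, and all congruences are modulo $2$.

\section{The Morse relation for closed characteristics on compact star-shaped hypersurfaces in $\R^{2n}$}

From now on we make the following assumption.

\medskip

{\bf (F)} {\it $\Sg$ is non-degenerate, it has only finitely many geometrically distinct prime closed
characteristics $y_1,\ldots,y_q$, and $\Delta_k:=\hat i(y_k)\ne0$ for every $k$.}

\medskip

We grade the iterate $y_k^m$ by its {\it degree} $\mu_k(m)=i(y_k,m)+1$. For $j\in\Z$, let $M_j$ be the number of
pairs $(k,m)$ with $m\in\N$ such that $y_k^m$ is good and has degree $j$. This number is finite by (F). Put
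$$ \B=\{n+1,\,n+3,\,n+5,\ldots\}, $$
and let $b_j=1$ for $j\in\B$ and $b_j=0$ otherwise.

\medskip

{\bf Theorem 2.1.} (cf. \cite{Vit} and Section 6 of \cite{LLW}) {\it Under {\rm (F)} there are non-negative
integers $u_j$ such that}
\begin{equation}
M_j=b_j+u_j+u_{j-1},\qquad\forall\,j\in\Z. \label{2.1}
\end{equation}

This is the equivariant Morse relation $M(t)-\frac1{1-t^2}=(1+t)U(t)$ for the dual action functional, with all
degrees raised by $n+1$. In that relation $y^m$ has index $i(y,m)-n$, by Theorem 2.1 of \cite{HuL}. Its rational
critical module has rank one in that index if $y^m$ is good, and vanishes otherwise, by Proposition 4.2 and
Remark 4.4 of \cite{LLW}.

We fold (\ref{2.1}) about the degree $0$. Set
$$ A_j=M_j+M_{-j},\qquad v_j=u_j+u_{-j-1}. $$
Then $A_{-j}=A_j$, and the $v_j$ are non-negative integers. Since $b_{-j}=0$ for $j\ge0$, adding the relations
(\ref{2.1}) for $j$ and $-j$ gives
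\begin{equation}
A_j=b_j+v_j+v_{j-1},\qquad\forall\,j\ge0. \label{2.2}
\end{equation}
For a finite interval $I$ put $\chi(I)=\sum_{j\in I}(-1)^{j-n-1}A_j$. If $I=[s,t]$ with $0\le s\le t$ and
$s\equiv t\equiv n+1$, then the alternating sum of (\ref{2.2}) telescopes to
\begin{equation}
\chi(I)=\#(I\cap\B)+v_{s-1}+v_t. \label{2.3}
\end{equation}

\section{The iteration formula and a common index jump}

Define $\psi(x)=1-2\{x\}$ for $x\notin\Z$ and $\psi(x)=0$ for $x\in\Z$. This function is odd, $1$-periodic and
continuous off $\Z$, and $|\psi|<1$. We use Long's iteration formula in the following form.

\medskip

{\bf Theorem 3.1.} (cf. Theorem 9.3.1 of \cite{Lon}) {\it For each $k$ there are integers $a_k$ and $r_k\ge0$,
and irrational numbers $\th_{k1},\ldots,\th_{kr_k}$, such that for all $m\in\N$
\begin{equation}
\mu_k(m)=ma_k+\sum_{l=1}^{r_k}\bigl(2[m\th_{kl}]+1\bigr)=m\Delta_k+\sum_{l=1}^{r_k}\psi(m\th_{kl}). \label{3.1}
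\end{equation}
If $y_k$ is hyperbolic, then $r_k=0$.}

\medskip

To read this off from \cite{Lon}, let $P$ be the end matrix of the symplectic path associated to $y_k$. By Lemma
3.3 of \cite{HuL}, $P$ is symplectically conjugate to the direct sum of
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and a matrix which, by non-degeneracy, has no root of
unity as an eigenvalue. The splitting numbers $S^\pm_P$ vanish off the spectrum of $P$, and $S_P^+(1)=1$ (Section
9.1 of \cite{Lon}). Let the $\th_{kl}$ list the numbers $\th\in(0,1)$, each repeated
$S_P^-(e^{2\pi\sqrt{-1}\th})$ times. They are irrational, and there are none if $y_k$ is hyperbolic. The cited
theorem states that
$$ i(y_k,m)=m\bigl(i(y_k,1)+1-r_k\bigr)+2\sum_{l}\lceil m\th_{kl}\rceil-1-r_k. $$
This is (\ref{3.1}) with $a_k=i(y_k,1)+1-r_k$ and $\Delta_k=a_k+2\sum_l\th_{kl}$.

We extend $\mu_k$ to all $m\in\Z$ by the last expression in (\ref{3.1}). The extension is odd and integer-valued.
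Hence
\begin{equation}
A_j=\#\{(k,m)\mid m\in\Z\setminus\{0\},\ \ \mu_k(m)=j,\ \ j\equiv\mu_k(1)\}, \label{3.2}
\end{equation}
where the pairs with $m>0$ account for $M_j$ and those with $m<0$ for $M_{-j}$. By (\ref{3.1}), the parity of
$\mu_k(m)$ for $m\ne0$ depends only on $k$ and the parity of $m$.

\medskip

{\bf Lemma 3.2.} {\it Let $p\in\N$. There are arbitrarily large even integers $d$, with non-zero even integers
$m_1,\ldots,m_q$, such that $\mu_k(m_k)=d$ whenever $y_k$ is hyperbolic, and
\begin{equation}
A_{d+j}=A_j+c_j,\qquad\forall\,j\in[-p,p], \label{3.3}
\end{equation}
where $c_j$ is the number of $k$ with $\mu_k(m_k)=d+j$ and $\mu_k(m_k)\equiv\mu_k(1)$.}

\medskip

{\bf Proof.} By Dirichlet's theorem on simultaneous approximation, there is a sequence of integers $N\to\infty$
along which all the numbers $N/\Delta_k$ and $N\th_{kl}/\Delta_k$ tend to $0$ in $\R/\Z$. Let $d=2N$, and let
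$m_k$ be twice an integer nearest to $N/\Delta_k$. Along this sequence $m_k\Delta_k-d\to0$, and $m_k\th_{kl}\to0$
in $\R/\Z$. Take $N$ so large that $d>p$, $m_k\ne0$ and $|m_k\Delta_k-d|<1$ for all $k$. For $m\in\Z$ we have
\begin{equation}
\mu_k(m_k+m)-d=m\Delta_k+(m_k\Delta_k-d)+\sum_{l=1}^{r_k}\psi(m\th_{kl}+m_k\th_{kl}). \label{3.4}
\end{equation}
If $y_k$ is hyperbolic, then (\ref{3.4}) with $m=0$ shows that the integer $\mu_k(m_k)-d$ is zero.

If $|m\Delta_k|>p+r_k+1$, then neither $\mu_k(m)$ nor $\mu_k(m_k+m)-d$ lies in $[-p,p]$. There remain finitely
many pairs $(k,m)$ with $m\ne0$, and they do not depend on $N$. For each of them the integer (\ref{3.4}) tends to
$\mu_k(m)$, because $\psi$ is continuous at $m\th_{kl}$. So it equals $\mu_k(m)$ for large $N$. Thus, for large
$N$,
$$ \mu_k(m_k+m)=d+j\iff\mu_k(m)=j,\qquad\forall\,k,\ \ m\ne0,\ \ |j|\le p. $$
Now $d$ is even and $\mu_k(0)=0<d+j$. By (\ref{3.2}), the map $(k,m)\mapsto(k,m_k+m)$ is therefore a bijection
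from the pairs counted by $A_j$ onto the pairs counted by $A_{d+j}$ that are not of the form $(k,m_k)$. The
remaining pairs are counted by $c_j$. \hfill\hb

\section{Proof of Theorem 1.2}

Let $\rho=0$ if $n$ is even and $\rho=1$ if $n$ is odd. An index perfect non-degenerate $\Sg$ satisfies (F) and
has no iterate with degree in $[-\rho,\rho]$. Hence $A_0=A_\rho=0$, and (\ref{2.2}) gives
\begin{equation}
v_\rho=0. \label{4.1}
\end{equation}
Since the $v_j$ are non-negative integers, we can choose $p\in\B$ with
\begin{equation}
v_p\le v_t,\qquad\forall\,t\in\B. \label{4.2}
\end{equation}
Apply Lemma 3.2 to this $p$, with $d\ge p+n+1$, and set
$$ I_0=[\rho+1,\,p],\qquad I_+=d+I_0=[d+\rho+1,\,d+p],\qquad I_-=d-I_0=[d-p,\,d-\rho-1]. $$

{\bf Claim 1:} {\it $\chi(I_\pm)-\chi(I_0)\ge[n/2]$ for both signs.}

\medskip

The endpoints of all three intervals are congruent to $n+1$, so (\ref{2.3}) applies to them. Each interval
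contains the same number $\lambda$ of integers congruent to $n+1$. In $I_\pm$ all these integers belong to $\B$.
In $I_0$ exactly $(n-\rho)/2=[n/2]$ of them do not, namely $\rho+1,\rho+3,\ldots,n-1$. By (\ref{4.1}) we get
$$ \chi(I_0)=\lambda-[n/2]+v_p. $$
The right endpoints of $I_+$ and $I_-$ belong to $\B$, so (\ref{4.2}) gives
$$ \chi(I_\pm)\ge\lambda+v_p. $$
This proves Claim 1.

\medskip

Call $k$ {\it marked} if $\mu_k(m_k)\equiv\mu_k(1)\equiv n+1$. Since $m_k$ is even and non-zero, for a marked $k$
both the even and the odd iterates of $y_k$ have degree congruent to $n+1$. That is,
\begin{equation}
i(y_k,m)\equiv n,\qquad\forall\,m\in\N. \label{4.3}
\end{equation}

{\bf Claim 2:} {\it There are at least $2[n/2]$ marked $k$ with $\mu_k(m_k)\ne d$, and for each of them $y_k$ is
non-hyperbolic.}

\medskip

By (\ref{3.3}) and $A_{-j}=A_j$, we have $A_{d\pm j}-A_j=c_{\pm j}$ for $j\in I_0$. As $d$ is even, Claim 1 gives
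$$ [n/2]\le\sum_{j\in I_0}(-1)^{j-n-1}c_{\pm j}\le\sum_{j\in I_0,\ j\equiv n+1}c_{\pm j}
   =\#\{k\mbox{ marked}\mid\mu_k(m_k)\in I_\pm\}. $$
The intervals $I_+$ and $I_-$ are disjoint and do not contain $d$, while a hyperbolic $y_k$ has $\mu_k(m_k)=d$ by
Lemma 3.2. This proves Claim 2.

\medskip

If $n$ is even, then $2[n/2]=n$, and the theorem follows from Claim 2 and (\ref{4.3}).

If $n$ is odd, then Claim 2 provides $n-1$ non-hyperbolic closed characteristics satisfying (\ref{4.3}). In this
case $d\in\B$, so (\ref{3.3}) and (\ref{2.2}) give
$$ c_0=A_d-A_0=A_d\ge b_d=1. $$
Hence some marked $k$ has $\mu_k(m_k)=d$. The corresponding $y_k$ satisfies (\ref{4.3}) and differs from those of
Claim 2. Theorem 1.2 is proved. \hfill\hb

\end{document}
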